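\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wP}{\widehat{P}}
\newcommand{\wm}{\widehat{m}}
\newcommand{\wrho}{\widehat{\rho}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}

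\begin{document}

\title[Extending representations of knot groups]{Extending Representations of Knot Groups\\ over Surfaces in $B^4$:\\ Arbitrary Groups, Metabelian Groups\\ and Dihedral Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a homomorphism from the group of a knot $K$ to a group $G$. We determine when $\rho$ extends over the exterior of a connected oriented surface in $B^4$ bounded by $K$. The criterion is stated in the ordinary homology of a central extension of $G$, and it needs neither the tautness nor the surjectivity assumed by Kjuchukova and Orr. For metabelian $G$ we find the strongest obstruction that a Seifert matrix can give, and we determine exactly for which groups it is complete. These include all metacyclic groups. Finally, we decide which irregular dihedral $n$-fold covers of $S^3$ bound covers of $B^4$ branched along such a surface. All of them do unless $3\mid n$ or $n=5$.
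\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

\section{The extension question}

Let $K\subseteq S^3$ be an oriented knot with exterior $E_K$, meridian $\mu$ and $0$-framed longitude $\lambda$. We study the following question of Kjuchukova and Orr~\cite{KO}, stated here without their requirement that $\rho$ be onto.

\begin{question}\label{q}
Let $\rho\colon\pi_1(E_K)\to G$ be a homomorphism. Is there a connected, oriented, locally flat surface $F\subseteq B^4$ with $\partial F=K$ such that $\rho$ factors through $\pi_1(E_K)\to\pi_1(E_F)$?
\end{question}

If there is, we say that $\rho$ \emph{extends}. Put $m=\rho(\mu)$. In~\cite{KO} the question is answered when $\rho$ is onto, $m$ splits the abelianization of $G$, and $G$ is \emph{taut}, meaning that no nontrivial element of $[G,G]$ commutes with $m$. The obstruction there is a homotopy class $\Theta_\rho(K)\in\pi_3(KG)$, where $KG$ is $BG$ with a $2$-cell attached along $m$. For dihedral groups it is converted into a congruence for the Seifert form.

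In Part~I we remove all three hypotheses, and we replace the homotopy class by a homology class. The image of an extension is finitely generated and is normally generated by $m$. So $\rho$ extends if and only if it extends with values in some subgroup having these two properties. (If $G$ is finite there is a largest such subgroup.) \emph{We therefore assume throughout that $G$ is finitely generated and normally generated by $m$.}

Let $Q$ be the conjugacy class of $m$, and set
\[
\wG=\langle\, e_x\ (x\in Q)\mid e_xe_ye_x^{-1}=e_{xyx^{-1}}\,\rangle,\qquad \wm=e_m .
\]
This is a central extension of $G$, and $\rho$ has a unique lift $\wrho\colon\pi_1(E_K)\to\wG$ with $\wrho(\mu)=\wm$. Let $\wP$ be the group of elements of $[\wG,\wG]$ that commute with $\wm$. It contains $\wrho(\lambda)$. For $w\in H_k(\wP)$, write $w\times\wm\in H_{k+1}(\wG)$ for the image of $w\times[S^1]$ under the inclusion $\wP\times\langle\wm\rangle\to\wG$.

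\begin{theorem}\label{thm:A}
The homomorphism $\rho$ extends if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $\wrho(\lambda)\in[\wP,\wP]$.
\item[(b)] Choose a compact connected oriented surface $F_0$ with boundary $\lambda$, and a homomorphism $\psi\colon\pi_1(F_0)\to\wP$ with $\psi(\lambda)=\wrho(\lambda)$. Map the closed $3$-manifold $E_K\cup(F_0\times S^1)$ to $B\wG$ using $\wrho$, $\psi$ and $\wm$. Then its class in $H_3(\wG)$ lies in $H_2(\wP)\times\wm$.
\end{enumerate}
Condition \textup{(b)} does not depend on the choices. When $\rho$ extends, the surface can be taken smooth and the extension surjective. If $\rho$ is onto, the surface can be taken ribbon.
\end{theorem}

A new invariant is needed here: without tautness, $\rho$ may extend although $\Theta_\rho(K)$ is defined and nonzero (Example~\ref{ex:nontaut}).

In Part~II we ask how far the Seifert form criterion of~\cite{KO} can be generalized. Let $G$ be metabelian and $\rho$ onto. Then $A=[G,G]$ is a finitely generated module over $\Lambda=\Z[t^{\pm1}]$, with $t$ acting as conjugation by $m$. A Seifert surface of genus $g$, with Seifert matrix $V$, determines a \emph{characteristic vector} $\beta\in A^{2g}$ satisfying $(tV-V^T)\beta=0$; see Section~\ref{sec:seifert}. Write $A$ as the quotient of $\Lambda^r$ by the row space of a matrix $R$, and lift $\beta$ to a $2g\times r$ matrix $\mathbf b$ over $\Lambda$. Let ${}^*$ denote the transpose composed with $t\mapsto t^{-1}$. Consider the condition
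\begin{equation}\tag{S}\label{S}
\mathbf b^*(tV-V^T)\,\mathbf b=R^*CR\quad\text{for some matrix $C$ over $\Lambda$.}
\end{equation}
\emph{Seifert equivalence} is the equivalence relation on pairs $(K,\rho)$ generated by having the same $V$ and $\beta$ for some choice of Seifert surfaces and bases. A subscript $t$ denotes coinvariants, and $t$ acts diagonally on exterior powers, which are taken over $\Z$.

\begin{theorem}\label{thm:B}
Let $G$ be metabelian and $\rho$ onto.
\begin{enumerate}
\item Condition~\eqref{S} holds if and only if some pair Seifert equivalent to $(K,\rho)$ extends. In particular, \eqref{S} is necessary for $\rho$ to extend.
\item If $(\ext2A)_t=0$ and $(\ext3A)_t=0$, then $\rho$ extends if and only if \eqref{S} holds.
\item If either of these groups is nonzero, then every pair $(K,\rho)$ is Seifert equivalent to one that does not extend.
\end{enumerate}
\end{theorem}

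Every $G$ admits a surjection from a knot group that does extend (Theorem~\ref{thm:real}). Hence the groups in (2) are exactly the metabelian groups for which $V$ and $\beta$ decide Question~\ref{q}. They include all metacyclic groups, and there the answer is a single congruence.

\begin{corollary}\label{cor:metacyclic}
Suppose that $\rho$ is onto, that $[G,G]\cong\Z/n$, and that $m$ acts on it as multiplication by $k$. Let $b\in\Z^{2g}$ be a lift of $\beta$. Then $\rho$ extends if and only if
\[
b^TVb\equiv0\pmod{n\cdot\gcd(n,k+1)}.
\]
If $\gcd(n,k+1)=1$, then $\rho$ always extends.
\end{corollary}

The case $k=-1$ is \cite[Theorem~1.1]{KO}: a quotient onto the dihedral group $D_n$ extends if and only if $n^2$ divides $b^T(V+V^T)b$.

Question~\ref{q} arose in~\cite{KO} from the problem of extending a given branched cover of $S^3$ over $B^4$. In that problem the monodromy group is free to grow, so one must allow homomorphisms that are not onto and groups that are not taut. Theorem~\ref{thm:A}, applied to the normal closure of $m$ in a symmetric group, handles every finite cover. For irregular dihedral covers the answer is explicit, and most of the dihedral obstruction disappears.

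\begin{theorem}\label{thm:C}
Let $n\geq3$ be odd, and let $M\to S^3$ be the irregular $n$-fold cover given by $\rho\colon\pi_1(E_K)\twoheadrightarrow D_n$. Let $b\in\Z^{2g}$ be a lift of the characteristic vector. Put $e=3$ if $3\mid n$, put $e=5$ if $n=5$, and put $e=1$ otherwise. Then $M\to S^3$ bounds an $n$-fold cover of $B^4$ branched along a connected, oriented, smooth or locally flat surface if and only if
\[
b^T(V+V^T)b\equiv0\pmod{ne}.
\]
When $e=1$ this condition always holds.
\end{theorem}

\subsection{Background and earlier work}

The space $X_\Gamma$ used below is a variant of the classifying spaces for branched covers of Brand~\cite{Bra} and of Ellenberg, Venkatesh and Westerland~\cite{EVW}; see Samperton~\cite{Sam}. Producing a surface by transversality and then joining its components is the strategy of~\cite{KO}.

The group $\wG$ is the associated group of the quandle $Q$. Cobordism of $Q$-colored links was studied by Fenn, Rourke and Sanderson~\cite{FRS}. Eisermann~\cite{Eis} identified $H_1(\wP)$ with the second quandle homology of $Q$, so condition~(a) is the vanishing of a known invariant. The closest result to Theorem~\ref{thm:A} that we know is due to Nosaka~\cite{Nos}. If conjugation by $m$ has finite order $q$ and $H_3(\wG)$ is finitely generated, he shows that the cobordism group becomes $H_3(\wG)\oplus H_1(\wP)$ after $q$ is inverted. Our description holds over $\Z$ and has no such finiteness assumptions. For related recent work on quandle homology see~\cite{Ino,Nos2}.

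Characteristic vectors generalize the characteristic knots of Cappell and Shaneson~\cite{CS}. Kricker and Moskovich~\cite{KM}, and Moskovich~\cite{Mos}, used them to classify knots colored by dihedral groups, by most metacyclic groups and by some other metabelian groups, up to $\pm1$ surgery on unknots in $\ker\rho$. The two moves of Section~\ref{sec:moves}, and the role of $\ext3A$, appear in~\cite{Mos}. That equivalence relation differs from ours, since we show that such a surgery can change whether $\rho$ extends. Park and Powell~\cite{PP} relate the third homology of metabelian groups to triple linking numbers.

\subsection{Outline}

Section~\ref{sec:space} constructs the obstruction $\omega(K,\rho)$. Section~\ref{sec:existence} proves Theorem~\ref{thm:A} and shows that every value of the obstruction occurs. Section~\ref{sec:machinery} identifies the part of $\omega$ determined by a Seifert matrix, and Section~\ref{sec:criteria} proves Theorem~\ref{thm:B}. Section~\ref{sec:apps} contains the proofs of Corollary~\ref{cor:metacyclic} and Theorem~\ref{thm:C}.

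For the metabelian groups in Theorem~\ref{thm:B}(3), the complete criterion is Theorem~\ref{thm:A}. We do not give a closed formula for the part of the obstruction that the Seifert matrix misses.

\part*{Part I. Obstruction theory for arbitrary groups}

\section{Marked groups and their obstruction spaces}\label{sec:space}

\subsection{The space $X_\Gamma$}

\begin{definition}
A \emph{marked group} is a group $\Gamma$ with $H_1(\Gamma)\cong\Z$, together with an element $m$ that normally generates it. Let $P$ be the group of elements of $[\Gamma,\Gamma]$ that commute with $m$, so that the centralizer of $m$ is $P\times\langle m\rangle$. Set
\[
X_\Gamma=B\Gamma\cup_{BP\times S^1}(BP\times D^2),
\]
where the gluing map induces the inclusion of this centralizer.
\end{definition}

By van Kampen's theorem $X_\Gamma$ is simply connected. The pair $(X_\Gamma,B\Gamma)$ gives an exact sequence
\begin{equation}\label{eq:les}
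H_{k-1}(P)\xrightarrow{\times m}H_k(\Gamma)\to H_k(X_\Gamma)\to H_{k-2}(P)\xrightarrow{\times m}H_{k-1}(\Gamma).
\end{equation}
Since $H_0(P)\to H_1(\Gamma)$ is an isomorphism,
\begin{equation}\label{eq:pi2}
\pi_2(X_\Gamma)=H_2(X_\Gamma)=H_2(\Gamma)\big/\big(H_1(P)\times m\big).
\end{equation}
The space $K\Gamma$ of~\cite{KO} is the subspace $B\Gamma\cup(\ast\times D^2)$. The two spaces agree when $\Gamma$ is taut.

We will use the following theorem of Whitehead~\cite{Wh}. For a simply connected CW complex $X$, the Hurewicz map $h\colon\pi_3(X)\to H_3(X)$ is onto. Its kernel is generated by the classes $z\circ\eta$, where $z\in\pi_2(X)$ and $\eta$ is the Hopf map. Moreover $(kz)\circ\eta=k^2(z\circ\eta)$.

\subsection{Colorings}

Let $W$ be a compact connected oriented manifold of dimension $3$ or $4$. Let $\Sigma\subseteq W$ be a proper, oriented, locally flat submanifold of codimension two, not necessarily connected. It has a normal disk bundle; in dimension four this is \cite[Theorem~9.3]{FQ}. Write $S(\Sigma)$ for the circle bundle. A \emph{coloring} of $\Sigma$ by a group with a chosen element $m$ is a homomorphism $\phi$ from $\pi_1(E_\Sigma)$ to that group which takes every positively oriented meridian to a conjugate of $m$. We call $\phi(\gamma)$ the \emph{color} of a loop $\gamma$.

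A coloring $\phi$ by a marked group $\Gamma$ determines a map $f_\phi\colon W\to X_\Gamma$, as follows. It gives a principal $\Gamma$-bundle over $E_\Sigma$. Over $S(\Sigma)$, the points at which the holonomy of the circle fiber equals $m$ form a principal $(P\times\langle m\rangle)$-bundle. The quotient of this bundle by $\langle m\rangle$ has trivial holonomy along the fibers, so it is pulled back from a principal $P$-bundle over $\Sigma$. Classifying maps for the three bundles give a map between the double mapping cylinders of
\[
E_\Sigma\leftarrow S(\Sigma)\to\Sigma\qquad\text{and}\qquad B\Gamma\leftarrow BP\times S^1\to BP .
\]
These cylinders are $W$ and $X_\Gamma$. The homotopy class of $f_\phi$ depends only on the conjugacy class of $\phi$. It is compatible with restriction to the boundary and with homomorphisms of marked groups.

Concretely, frame $\Sigma$ so that the colors of loops in its push-off lie in $[\Gamma,\Gamma]$. Then $f_\phi$ sends $E_\Sigma$ to $B\Gamma$, and on $\Sigma\times D^2$ it has the form $\psi\times\mathrm{id}$ for a map $\psi\colon\Sigma\to BP$. For a knot in $S^3$, this framing is the $0$-framing and $\psi$ represents $\phi(\lambda)$.

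\begin{lemma}\label{lem:PT}
Every map $S^3\to X_\Gamma$ is homotopic to $f_\phi$ for some colored link. If $f_\phi$ is null-homotopic, then the link bounds a smooth oriented surface in $B^4$, possibly disconnected, over which $\phi$ extends as a coloring.
\end{lemma}

\begin{proof}
Let $f\colon W\to X_\Gamma$ be a map, where either $W=S^3$, or $W=B^4$ and $f|_{S^3}=f_\phi$. On the preimage of $BP\times\operatorname{int}D^2$ the map $f$ has a $D^2$-coordinate. After a homotopy rel boundary, this coordinate is smooth near the preimage of $0$ and has $0$ as a regular value. Then $\Sigma=f^{-1}(BP\times0)$ is a framed smooth submanifold of codimension two. The complement of $BP\times0$ deformation retracts to $B\Gamma$. So after a further homotopy, $f$ has the form $\psi\times\mathrm{id}$ on $\Sigma\times D^2$ and sends $E_\Sigma$ to $B\Gamma$. Thus $f$ induces a coloring of $\Sigma$, and it is the map associated with that coloring.
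\end{proof}

\subsection{The groups $\tG$ and $\wG$, and the invariant $\omega(K,\rho)$}

There are two marked groups lying over $(G,m)$. The first is
\[
\tG=\{(g,k)\in G\times\Z : g\in m^k[G,G]\}\cong[G,G]\rtimes\Z,
\]
marked by $(m,1)$, which we also call $m$. It is a marked group because $[G,m]=[G,G]$. If $G$ is itself marked, then $\tG=G$.

The second is $(\wG,\wm)$. Let $p\colon\wG\to G$ be the surjection $e_x\mapsto x$. The defining relations give
\begin{equation}\label{eq:conj}
g\,e_x\,g^{-1}=e_{p(g)\,x\,p(g)^{-1}}\qquad(g\in\wG,\ x\in Q).
\end{equation}
Hence $\ker p$ is central, the $e_x$ form the conjugacy class of $\wm$, and $H_1(\wG)\cong\Z$. The assignment $e_x\mapsto(x,1)$ defines a homomorphism of marked groups $\wG\to\tG$.

\begin{lemma}\label{lem:lift}
If $W$ is $S^3$ or $B^4$, then every $G$-coloring of $\Sigma\subseteq W$ lifts to a unique $\wG$-coloring, and to a unique $\tG$-coloring.
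\end{lemma}

\begin{proof}
Let $\phi$ be a $G$-coloring and write $E=E_\Sigma$. The Thom isomorphism and the sequence of the pair $(W,E)$ give two facts. First, $H_1(E)$ is free on the meridians of the components of $\Sigma$. Second, $H_2(E)$ is generated by the tori in $S(\Sigma)$ lying over loops in $\Sigma$.

The obstruction to lifting $\phi$ to $\wG$ therefore lies in $\Hom(H_2(E),\ker p)$. Its value on one of these tori is the commutator of lifts of two commuting elements of $G$, one of which is in $Q$. This commutator is trivial by~\eqref{eq:conj}, so a lift exists. Lifts differ by homomorphisms $H_1(E)\to\ker p$. Hence exactly one lift sends a chosen meridian $\nu$ of each component to $e_{\phi(\nu)}$. By~\eqref{eq:conj} this lift does the same for all meridians.

For $\tG$, the $\Z$-coordinate must be the homomorphism that is $1$ on every meridian, and this choice works.
\end{proof}

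The next lemma is a form of a known description of associated groups; compare~\cite{Eis,Ish}.

\begin{lemma}\label{lem:2conn}
The space $X_{\wG}$ is $2$-connected.
\end{lemma}

\begin{proof}
Let $Z=H_2(\wG)/(H_1(\wP)\times\wm)$. Choose a central extension $Y$ of $\wG$ by $Z$ whose class evaluates on $H_2(\wG)$ as the quotient map. Let $m'\in Y$ be a lift of $\wm$. For $g\in\wP$, the commutator of $m'$ with a lift of $g$ is the image of $\pm g\times\wm$ in $Z$, so it is trivial. Thus every lift of an element centralizing $\wm$ centralizes $m'$.

It follows that the conjugacy class of $m'$ maps bijectively onto $\{e_x\}$. The resulting lifts of the $e_x$ satisfy the defining relations of $\wG$, so the extension splits. Hence the quotient map is zero and $Z=0$. Now apply~\eqref{eq:pi2}.
\end{proof}

\begin{definition}
Set $\mathcal O(G,m)=H_3(X_{\wG})$ and $\omega(K,\rho)=(f_{\wrho})_*[S^3]\in\mathcal O(G,m)$.
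\end{definition}

By~\eqref{eq:les} and Lemma~\ref{lem:2conn}, there is an exact sequence
\begin{equation}\label{eq:O}
H_2(\wP)\xrightarrow{\times\wm}H_3(\wG)\to\mathcal O(G,m)\to H_1(\wP)\xrightarrow{\times\wm}H_2(\wG)\to0 .
\end{equation}

\begin{proposition}\label{prop:compare}
The natural maps $\mathcal O(G,m)\leftarrow\pi_3(X_{\wG})\to\pi_3(X_{\tG})$ are isomorphisms. They identify $\omega(K,\rho)$ with the class of the map associated with the lift of $\rho$ to $\tG$.
\end{proposition}

\begin{proof}
The first map is an isomorphism by Lemma~\ref{lem:2conn} and the Hurewicz theorem. The second is onto, because every element of $\pi_3(X_{\tG})$ is represented by a colored link (Lemma~\ref{lem:PT}) and the coloring lifts to $\wG$ (Lemma~\ref{lem:lift}). If a $\wG$-colored link represents an element of the kernel, then it bounds a $\tG$-colored surface. That coloring lifts to $\wG$, and by uniqueness the lift restricts to the given coloring of the link. So the element is zero. The last assertion is naturality.
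\end{proof}

We use this identification freely. In particular, if $G$ is a taut marked group and $\rho$ is onto, then $\omega(K,\rho)=\Theta_\rho(K)$.

\section{Colored surfaces and the extension theorem}\label{sec:existence}

\subsection{Tubes and bands}

Consider an arc that joins two points of a colored link or surface and is otherwise disjoint from it. Call the arc \emph{matched} if the meridians at its ends, based along the arc, have the same color. If the coloring is onto, then any two points are joined by a matched arc. Indeed, inserting a loop into the arc conjugates one of the two colors by an arbitrary element of $G$.

Attaching an oriented tube to a surface along an arc changes the group of the exterior by identifying these two meridians~\cite{Boy}. So a coloring survives tubing along a matched arc. Likewise, it extends over the cobordism given by an oriented band move on a link along a matched arc.

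\begin{lemma}\label{lem:tube}
Suppose $\rho$ extends as a $G$-coloring over a smooth oriented surface $F\subseteq B^4$ with $\partial F=K$, possibly disconnected. Then $\rho$ extends to a surjection over a smooth connected surface. If $\rho$ is onto, that surface can be taken ribbon.
\end{lemma}

\begin{proof}
The group $G$ is generated by finitely many elements of $Q$. Add small unknotted spheres with these colors, so that the coloring becomes onto. Then join the components by tubes along matched arcs.

Now suppose $\rho$ is onto. Arrange that the radius is a Morse function on $F$, and that on moving inward from $S^3$ one meets all interior local maxima before the other critical points. Just past these maxima the cross-section is $K\sqcup U_1\sqcup\dots\sqcup U_l$, where the $U_i$ bound disjoint disks missing $K$. The complement of $K$ and the disks has group $\pi_1(E_K)$, which maps onto $G$. So there are disjoint bands from $K$ to the $U_i$ which follow matched arcs and miss the interiors of the disks.

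At this level, insert these band moves followed by their inverses. This attaches tubes along matched arcs, so $\rho$ still extends. Each maximum now cancels against the corresponding band. The new surface has no interior local maxima. Hence it has no closed components, and it is ribbon.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:omega}
The homomorphism $\rho$ extends if and only if $\omega(K,\rho)=0$.
\end{theorem}

\begin{proof}
An extension over a connected locally flat surface is a $G$-coloring. By Lemma~\ref{lem:lift} it lifts to a $\wG$-coloring that restricts to $\wrho$. So $f_{\wrho}$ extends over $B^4$, and $\omega=0$.

Conversely, if $\omega=0$ then $f_{\wrho}$ is null-homotopic, by Proposition~\ref{prop:compare}. Apply Lemma~\ref{lem:PT}, compose the resulting coloring with $p$, and apply Lemma~\ref{lem:tube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
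On $K\times D^2$ the map $f_{\wrho}$ is the product of a loop representing $\wrho(\lambda)$ with the identity of $D^2$. So in~\eqref{eq:O} the image of $\omega$ in $H_1(\wP)$ is $\pm[\wrho(\lambda)]$. It vanishes exactly when (a) holds.

Assume (a), and let $M=E_K\cup(F_0\times S^1)$. The difference of the cycles $S^3$ and $M$ in $X_{\wG}$ is $\pm\partial(F_0\times D^2)$, and this bounds in $B\wP\times D^2$. So $\omega$ is the image of $[M]\in H_3(\wG)$. By~\eqref{eq:O}, for every choice of $F_0$ and $\psi$, condition (b) is equivalent to $\omega=0$. Theorem~\ref{thm:omega} and Lemma~\ref{lem:tube} complete the proof.
\end{proof}

\begin{remark}\label{rem:MK}
The same argument applies to any marked group $\Gamma$. If the coloring $\phi$ kills $\lambda$, take $F_0$ to be a disk. Then $h[f_\phi]\in H_3(X_\Gamma)$ is the image of $\phi_*[M_K]\in H_3(\Gamma)$, where $M_K$ is the result of $0$-surgery on $K$.
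\end{remark}

\subsection{Realization, and the role of tautness}

In \cite[\S3]{KO}, elements of $\pi_3(KG)$ are realized by surjections onto subgroups of $G$. For $\omega$ there is no need to pass to a subgroup.

\begin{theorem}\label{thm:real}
Every element of $\mathcal O(G,m)$ equals $\omega(K,\rho)$ for some knot $K$ and some surjection $\rho\colon\pi_1(E_K)\to G$ with $\rho(\mu)=m$.
\end{theorem}

\begin{proof}
Represent the element by a $\tG$-colored link $L$. Add split unknots whose colors generate $\tG$. Then repeatedly join two distinct components by a band along a matched arc. The exterior of a band cobordism is obtained from either end by attaching $2$-handles, so the coloring remains onto at each step. We arrive at a knot $K$, joined to $L$ by a connected planar colored surface in $S^3\times I$. The associated map $S^3\times I\to X_{\tG}$ is a homotopy between the maps for $L$ and for $K$. Finally, conjugate the coloring so that $\mu$ has color $m$.
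\end{proof}

\begin{example}\label{ex:nontaut}
Let $G=\Alt_8\times\Z$, marked by $m=((12)(34),1)$. We find a surjection $\rho$ that kills $\lambda$ and extends, although $\Theta_\rho(K)\neq0$.

We have $H_2(G)=H_2(\Alt_8)=\Z/2$. This group is generated by the torus of any two distinct double transpositions on the same four letters, since their lifts to the double cover do not commute. Thus $(13)(24)\times m$ generates $H_2(G)$, and $X_G$ is $2$-connected by~\eqref{eq:pi2}. Let $w\in H_2(P)$ be the torus of $(56)(78)$ and $(57)(68)$. The class
\[
\xi=w\times m\in H_3(G)=H_3(\Alt_8)\oplus H_2(\Alt_8)
\]
has nonzero second component. By~\eqref{eq:les} it maps to zero in $H_3(X_G)$.

Choose a map $S^3\to KG$ with Hurewicz image $\xi\in H_3(KG)=H_3(G)$. Transversality gives a framed colored link $L$ whose longitudes have trivial color. As in Remark~\ref{rem:MK}, the manifold $M_L$ obtained by surgery on $L$ represents $\xi$. Construct $(K,\rho)$ and the planar cobordism $C$ as in Theorem~\ref{thm:real}. Since $\pi_1(C)$ is normally generated by the components of $L$, the homomorphism $\pi_1(C)\to P$ is trivial. So $\rho(\lambda)=1$. Embed $C$ in $\partial B^3$. Then $E_C\cup_{C\times S^1}(B^3\times S^1)$ is a bordism over $BG$ from $M_L$ to $M_K$.

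Hence $\Theta_\rho(K)$ has Hurewicz image $\rho_*[M_K]=\xi\neq0$. On the other hand $\omega(K,\rho)=0$ by Remark~\ref{rem:MK}, so $\rho$ extends.
\end{example}

\part*{Part II. Metabelian groups and dihedral covers}

\section{Metabelian preliminaries}\label{sec:machinery}

In this section and the next, $G$ is metabelian, $A=[G,G]$, and $\Gamma=\tG=A\rtimes\langle m\rangle$. We write $\rho$ also for the lift of $\rho$ to $\Gamma$. Tensor products, exterior powers and $\Tor$ are over $\Z$ unless otherwise marked. A superscript $t$ denotes invariants.

\subsection{The module $A$}

The $\Lambda$-module $A$ is finitely generated and $(t-1)A=A$. Hence $t-1$ is an automorphism of $A$, and $P=0$. So $H_k(X_\Gamma)=H_k(\Gamma)$ for $k\geq2$. The Wang sequence
\[
0\to H_k(A)_t\to H_k(\Gamma)\to H_{k-1}(A)^t\to0
\]
gives $\pi_2(X_\Gamma)=(\ext2A)_t$. By Remark~\ref{rem:MK}, the class $\omega\in\pi_3(X_\Gamma)$ has Hurewicz image $\rho_*[M_K]\in H_3(\Gamma)$.

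\begin{lemma}\label{lem:eigen}
For each prime $p$ the group $A/pA$ is finite. Moreover, $(\ext kA)_t\neq0$ if and only if, for some $p$, some $k$ of the eigenvalues of $t$ on $A/pA$, listed with multiplicity, have product $1$.
\end{lemma}

\begin{proof}
The $\F_p[t^{\pm1}]$-module $A/pA$ is finitely generated. It has no free summand, since $t-1$ acts invertibly, so it is finite.

The symmetric Laurent polynomials in $k$ variables form a finitely generated ring. Over this ring $A^{\otimes k}$ is a finitely generated module, and $(\ext kA)_t$ is a quotient of it. If the quotient is nonzero, it maps onto a residue field of the ring, and such a field is finite. Thus $(\ext kA)_t\neq0$ if and only if $(\ext k(A/pA))_t\neq0$ for some $p$. The latter means that $1$ is an eigenvalue of $t$ on $\ext k(A/pA)$.
\end{proof}

We also need the following result \cite[Lemma~5.5]{Sus}. For every abelian group $A$ there is a natural exact sequence
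\begin{equation}\label{eq:suslin}
0\to\ext3A\to H_3(A)\to\Tor(A,A)^\tau\to0 .
\end{equation}
The first map is the Pontryagin product. The second is the diagonal $H_3(A)\to H_3(A\times A)$ followed by the K\"unneth projection. The superscript $\tau$ denotes the fixed points of the involution induced by exchanging the two factors.

\subsection{The Seifert class}\label{sec:seifert}

Let $S$ be a Seifert surface for $K$, and let $a_1,\dots,a_{2g}$ be a basis of $H_1(S)$. Let $\alpha_1,\dots,\alpha_{2g}$ be the basis of $H_1(S^3\smallsetminus S)$ that is dual to it under linking. Put $V_{ij}=\lk(a_i^+,a_j)$, with the sides of $S$ named so that $\mu a^+\mu^{-1}\simeq a^-$. The \emph{characteristic vector} is given by $\beta_j=\rho(\alpha_j)\in A$. The push-offs $a_i^+$ and $a_i^-$ have colors $(V\beta)_i$ and $(V^T\beta)_i$, so
\begin{equation}\label{eq:char}
tV\beta=V^T\beta .
\end{equation}
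The map $\rho$ is onto if and only if the $\beta_j$ generate $A$ as a module. For dihedral groups, $\beta$ is the mod $n$ homology class of a characteristic knot.

Write $A=\Phi/N$, where $\Phi=\Lambda^r$ and $N$ is the row space of $R$. Let $\bar A$ be $A$ with $t$ acting by its inverse, and set
\[
\mathcal T(A)=\Tor_1^\Lambda(\bar A,A)=\ker\big((A\otimes N)_t\to(A\otimes\Phi)_t\big).
\]
Let $t_1=t\otimes1$ and $t_2=1\otimes t$. The operators $t_1$ and $1-t_1$ are natural automorphisms of $\mathcal T(A)$.

Let $b_i\in\Phi$ be the rows of $\mathbf b$, and put $r_i=\sum_j(tV_{ij}-V_{ji})b_j$. By~\eqref{eq:char}, each $r_i$ lies in $N$. Define
\[
\mathfrak s=\sum_i\beta_i\otimes r_i\in(A\otimes N)_t .
\]
For any elements $y_j$ of any $\Lambda$-module, the following holds in the coinvariants:
\[
\sum_{i,j}\beta_i\otimes(tV_{ij}-V_{ji})y_j=\sum_j(t^{-1}V^T\beta-V\beta)_j\otimes y_j=0 .
\]
Taking $y_j=b_j$ in $\Phi$ shows that $\mathfrak s\in\mathcal T(A)$. Taking $y_j$ in $N$ shows that $\mathfrak s$ does not depend on the lifts $b_j$. Hence $\mathfrak s$ is natural in $A$. It is also unchanged by a change of basis of $H_1(S)$.

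\begin{lemma}\label{lem:S}
Condition~\eqref{S} holds if and only if $\mathfrak s=0$.
\end{lemma}

\begin{proof}
The map $x\otimes y\mapsto x^*y$ identifies $(\Phi\otimes\Phi)_t$ with the $r\times r$ matrices over $\Lambda$. Since $\Phi$ is free, $(\Phi\otimes N)_t$ embeds in this group. The group $(A\otimes N)_t$ is the quotient of $(\Phi\otimes N)_t$ by the image of $N\otimes N$, and that image consists of the matrices $R^*CR$. Finally, $\sum_i b_i\otimes r_i$ corresponds to $\mathbf b^*(tV-V^T)\mathbf b$.
\end{proof}

\subsection{The Seifert class and the fundamental class}

\begin{proposition}\label{prop:delta}
There is a natural homomorphism $\delta\colon H_3(\Gamma)\to\mathcal T(A)$ with the following properties.
\begin{enumerate}
\item The kernel of $\delta$ is the image of $\ext3A$.
\item $\delta(\rho_*[M_K])=\pm\,t_1(1-t_1)^{-1}\mathfrak s$.
\end{enumerate}
\end{proposition}

\begin{proof}
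For a chain complex $Y$ of $\Lambda$-modules, let $\mathbb H_*(Y)$ be the homology of the mapping cone of $t-1\colon Y\to Y$. Let $C$ be the normalized bar complex of $A$ in positive degrees. Since $B\Gamma$ is the mapping torus of $t$ on $BA$, we have $H_3(\Gamma)=\mathbb H_3(C)$.

Let $D$ be the complex $\partial C_2\to C_1$, placed in degrees $1$ and $0$. It is a natural $\Z$-free resolution of $A$. Compose the reduced Alexander--Whitney diagonal $C\to C\otimes C$ with the projections $C\to A[1]$ and $C\to D[1]$ on the two factors. This gives a natural chain map $C\to(A\otimes D)[2]$, and hence a homomorphism
\[
\delta\colon H_3(\Gamma)\to\mathbb H_1(A\otimes D).
\]
A $\Lambda$-linear lift $\Phi\to C_1$ of $\Phi\to A$ gives a quasi-isomorphism of $\Z$-free complexes from $N\to\Phi$ to $D$. Since $(A\otimes\Phi)^t=0$, it identifies $\mathbb H_1(A\otimes D)$ with $\mathcal T(A)$. The Wang sequences form a commutative diagram with exact rows:
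\[
\begin{array}{ccccccccc}
0&\to&H_3(A)_t&\to&H_3(\Gamma)&\to&(\ext2A)^t&\to&0\\[2pt]
&&\downarrow&&\ \downarrow{\scriptstyle\delta}&&\downarrow&&\\[2pt]
0&\to&\Tor(A,A)_t&\to&\mathcal T(A)&\to&(A\otimes A)^t&\to&0.
\end{array}
\]
Up to sign, the left map is induced by~\eqref{eq:suslin}, and the right map is $x\wedge y\mapsto x\otimes y-y\otimes x$. The latter is injective for every abelian group.

(1) Write $T=\Tor(A,A)$. By the diagram and~\eqref{eq:suslin}, it suffices to show that $(T^\tau)_t\to T_t$ is injective. On $T$ we have $t=t_1t_2$ and $\tau t_1\tau=t_2$. Put $s_i=(1-t_i)^{-1}$, so that
\[
s_1+s_2=1+(1-t)s_1s_2 .
\]
The map $\varpi(y)=s_1y+\tau s_1y$ sends $T$ to $T^\tau$ and commutes with $t$. For $x\in T^\tau$ we have $\varpi(x)=x+(1-t)s_1s_2x$, and $s_1s_2x\in T^\tau$. So $\varpi$ induces a left inverse on coinvariants.

(2) By naturality we may take $A$ to be the Alexander module of $K$. This module is torsion-free over $\Z$~\cite{Cro}. So $\mathcal T(A)\to(A\otimes A)^t$ is an isomorphism. Up to sign, its inverse is the connecting map of
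\[
0\to A\otimes N\to A\otimes\Phi\to A\otimes A\to0 .
\]
Let $q=\sum V_{ij}\,\beta_i\otimes\beta_j$, and lift it to $\tilde q=\sum V_{ij}\,\beta_i\otimes b_j$. By~\eqref{eq:char} we also have $\tilde q=\sum V_{ji}\,t\beta_i\otimes b_j$. Therefore $(t-1)\tilde q=\sum_i t\beta_i\otimes r_i$. So $q$ is invariant, and it corresponds to $\pm t_1\mathfrak s$.

The image of $\rho_*[M_K]$ in $(\ext2A)^t$ is, up to sign, the class of the capped-off Seifert surface. Choose the basis $a_i$ to be symplectic, so that $J=V-V^T$ satisfies $J^TJ=I$. The image of this class in $A\otimes A$ is $\pm u$, where
\[
u=\sum J_{ij}\,(V\beta)_i\otimes(V\beta)_j .
\]
By~\eqref{eq:char}, $J\beta=(1-t)V\beta$. Hence
\[
(1-t_1)(1-t_2)u=\sum J_{ij}\,(J\beta)_i\otimes(J\beta)_j=\sum_i\beta_i\otimes(J\beta)_i=(1-t_2)q .
\]
Thus $u=(1-t_1)^{-1}q$, which proves (2).
\end{proof}

In particular, $\mathfrak s$ does not depend on the Seifert surface, and so it is an invariant of Seifert equivalence.

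\section{The range of the Seifert criterion}\label{sec:criteria}

\subsection{Two moves that preserve $V$ and $\beta$}\label{sec:moves}

\begin{lemma}\label{lem:moves}
Let $\rho$ be onto.
\begin{enumerate}
\item Given $x_1,x_2,x_3\in A$, there is a pair $(K',\rho')$, Seifert equivalent to $(K,\rho)$, with $\rho'_*[M_{K'}]=\rho_*[M_K]+x_1\wedge x_2\wedge x_3$.
\item Given $z\in(\ext2A)_t=\pi_2(X_\Gamma)$ and a choice of sign, there is a pair $(K',\rho')$, Seifert equivalent to $(K,\rho)$, with $\omega(K',\rho')=\omega(K,\rho)\pm z\circ\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a remark on positioning. Take any bouquet of circles in $S^3$, placed in a small ball at the basepoint. Pushing one of its loops through $K$ along a suitable arc multiplies the class of that loop by any prescribed conjugate of $\mu^{\pm1}$. So an isotopy in $S^3$ puts the bouquet in $E_K$ with any prescribed colors in $A$. Each loop then has linking number zero with $K$. By tubing along the loops, we obtain a Seifert surface $S$ that misses a regular neighborhood of the bouquet. We take the curves $\alpha_j$ outside this neighborhood as well.

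(1) Let $H$ be the product of an interval and a disk with three holes, standardly embedded in $S^3$. Position it as above, so that its three generators have colors $x_1,x_2,x_3$. Replace $H$ by the exterior $H'$ of the Borromean string link, matching meridians and $0$-framed longitudes. The ambient manifold is again $S^3$, and $K$ becomes a knot $K'$.

The maps from $H_1(\partial H)$ onto $H_1(H)$ and onto $H_1(H')$ have the same kernel. Hence linking numbers of curves outside $H$ are unchanged. Also the coloring, which is abelian on $H$, extends over $H'$. So $V$ and $\beta$ are unchanged. The two fundamental classes differ by the class of $H'\cup-H$. This manifold is $0$-surgery on the Borromean rings, which is the $3$-torus, and its class is $\pm x_1\wedge x_2\wedge x_3$. If necessary, replace $x_1$ by $-x_1$ to correct the sign.

(2) Write $z=\sum_{i=1}^lx_i\wedge y_i$. Let $\Sigma$ be a genus $l$ Seifert surface for an unknot $c$. Position its spine as above, so that a symplectic basis has colors $x_i,y_i$, and shrink $\Sigma$ into a neighborhood of the spine. Then $\rho(c)=1$. Perform $\pm1$ surgery on $c$, obtaining $(K',\rho')$ in $S^3$. Curves that miss $\Sigma$ do not link $c$, so $V$ and $\beta$ are unchanged.

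The trace $W$ of the surgery is a twice punctured $\pm\CP^2$. The coloring extends over the exterior of $K\times I\subseteq W$, and gives a map $W\to X_\Gamma$. A generator of $\pi_2(W)=H_2(W)$ is represented by the union of $\Sigma$ and the core of the handle, so it maps to $z$. In $\pi_3(W)$, the two boundary spheres differ by plus or minus the composite of this generator with $\eta$. The sign changes with the sign of the surgery.
\end{proof}

\subsection{The moves change the obstruction}

\begin{lemma}\label{lem:hopf}
If $(\ext2A)_t\neq0$, then $z\circ\eta\neq0$ in $\pi_3(X_\Gamma)$ for some $z\in(\ext2A)_t$.
\end{lemma}

\begin{proof}
By naturality, it is enough to prove the conclusion for some quotient of $A$. By Lemma~\ref{lem:eigen}, there is a prime $p$ such that two of the eigenvalues of $t$ on $A/pA$ are $\zeta$ and $\zeta^{-1}$. Here $\zeta\neq1$. If $z\circ\eta=0$, then $z$ extends to a map $g\colon\CP^2\to X_\Gamma$. Write $v=g_*[\CP^2]\in H_4(\Gamma)$.

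\emph{The case $p=2$.} Here $\zeta\neq\zeta^{-1}$. Replace $A$ by the largest semisimple quotient of $A/2A$. Then $(\ext2A)_t$ is a nonzero $\F_2$-vector space, and $t$ has odd order $q$. The composite
\[
H_4(A)_t\to H_4(\Gamma)\to H_4(A\rtimes\Z/q)
\]
is an isomorphism, so the Wang sequence for $H_4(\Gamma)$ splits. The positive-degree homology of $A$ is killed by $2$. Hence $2H_4(\Gamma)=0$.

Choose $z\neq0$ and $c\in H^2(X_\Gamma;\Z/2)$ with $c(z)=1$. If $z\circ\eta=0$, then the Pontryagin square of $c$ takes the value $1\in\Z/4$ on $v$. This contradicts $2v=0$.

\emph{The case of odd $p$.} Let $\Bbbk$ be an algebraic closure of $\F_p$. It suffices to find $c\in H^2(\Gamma;\Bbbk)$ and $z$ such that $c(z)\neq0$ and $c^2$ vanishes on $H_4(\Gamma)$. Indeed, $z\circ\eta=0$ would give $c^2(v)=c(z)^2\neq0$.

Suppose first that $\Hom(A,\Bbbk)$ contains linearly independent eigenvectors $x$ and $y$, with eigenvalues $\zeta$ and $\zeta^{-1}$. They define classes in $H^1(\Gamma;\Bbbk_\zeta)$ and $H^1(\Gamma;\Bbbk_{\zeta^{-1}})$, where $\Bbbk_\zeta$ is $\Bbbk$ with $m$ acting by $\zeta$. Put $c=x\cup y\in H^2(\Gamma;\Bbbk)$. Then $c(a\wedge a')=\pm(x(a)y(a')-x(a')y(a))$ is nonzero for some $a,a'\in A$. The coefficients have rank one and $p$ is odd, so graded commutativity gives $x\cup x=0$. Hence $c^2=0$.

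Otherwise $\zeta=-1$, and $A$ maps onto $\F_p[t]/(t+1)^2$. Replace $A$ by this quotient. Put $A_0=(t+1)A$ and $\Gamma_0=A_0\rtimes\langle m\rangle$. Let $x,y$ be a basis of $H^1(A;\F_p)$. Since $\det t=1$, the class $x\cup y$ is invariant, so it extends to a class $c$ on $\Gamma$. This class is nonzero on $(\ext2A)_t=\F_p$, and $c^2$ restricts to zero on $A$. It also restricts to zero on $\Gamma_0$. Indeed $H^2(\Gamma_0;\F_p)=0$, because $t$ acts by $-1$ on $H^1(A_0;\F_p)$ and on $H^2(A_0;\F_p)$.

By~\eqref{eq:suslin}, $H_3(A)$ is the space of symmetric tensors in $A\otimes A$. On this space $t$ acts as a single unipotent Jordan block of size three, so $H_3(A)^t$ is the image of $H_3(A_0)$. By the Wang sequences, $H_4(\Gamma)$ is generated by the images of $H_4(A)$ and $H_4(\Gamma_0)$. Thus $c^2$ vanishes on $H_4(\Gamma)$.
\end{proof}

\begin{lemma}\label{lem:triple}
If $(\ext2A)_t=0$ and $(\ext3A)_t\neq0$, then the map $\ext3A\to H_3(\Gamma)$ is nonzero.
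\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eigen} and naturality, we may replace $A$ by $A/pA$ for a suitable prime $p$. Since $H_3(A)_t$ embeds in $H_3(\Gamma)$, it suffices to show that $(\ext3A)_t\to H_3(A)_t$ is injective.

If $p$ is odd, the automorphism $-1$ of $A$ acts as $-1$ on $\ext3A$ and as $+1$ on $\Tor(A,A)$. So~\eqref{eq:suslin} splits equivariantly.

If $p=2$, no eigenvalue of $t$ has square $1$, and no two eigenvalues have product $1$. So $t-1$ is invertible on $\Tor(A,A)\cong A\otimes A$. Hence $\Tor(A,A)^\tau$ has no invariants, and injectivity follows from~\eqref{eq:suslin}.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:S} and Proposition~\ref{prop:delta}(2), condition~\eqref{S} is equivalent to $\delta h(\omega)=0$. It depends only on the Seifert equivalence class of $(K,\rho)$.

(1) If some equivalent pair extends, then its obstruction vanishes, so \eqref{S} holds. Conversely, assume \eqref{S}. By Proposition~\ref{prop:delta}(1), $h(\omega)$ is a sum of classes $x_1\wedge x_2\wedge x_3$. Repeated use of Lemma~\ref{lem:moves}(1) gives an equivalent pair with $h(\omega)=0$. By Whitehead's theorem, its obstruction is a sum of classes $\pm z\circ\eta$. Lemma~\ref{lem:moves}(2) removes these one at a time, and the resulting pair extends by Theorem~\ref{thm:omega}.

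(2) Here $\pi_2(X_\Gamma)=0$, so $h$ is an isomorphism. The map $\ext3A\to H_3(\Gamma)$ factors through $(\ext3A)_t=0$, so $\delta$ is injective. Thus \eqref{S} is equivalent to $\omega=0$.

(3) If $\rho$ does not extend, there is nothing to prove. If it does, then $\omega=0$. By Lemmas~\ref{lem:hopf} and~\ref{lem:triple}, a single move from Lemma~\ref{lem:moves} makes $\omega$ nonzero.
\end{proof}

For dihedral groups, it is shown in \cite[\S5]{KO} that replacing $B^4$ by another oriented $4$-manifold with boundary $S^3$ does not change the answer. This fails for every metabelian group with $(\ext2A)_t\neq0$, for instance for $\Alt_4$.

\begin{corollary}
If $(\ext2A)_t\neq0$, then some surjection from a knot group onto $G$ extends over a connected oriented surface in a punctured $\pm\CP^2$, but over no such surface in $B^4$.
\end{corollary}

\begin{proof}
Start with a pair that extends, which exists by Theorem~\ref{thm:real}. Apply Lemma~\ref{lem:moves}(2) with $z$ as in Lemma~\ref{lem:hopf}. The new pair has $\omega\neq0$. It extends over a surface in the union of $B^4$ and the trace of the surgery.
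\end{proof}

\section{Computations and applications to covers}\label{sec:apps}

\subsection{Metacyclic and affine groups}

\begin{proof}[Proof of Corollary~\ref{cor:metacyclic}]
Both $k$ and $k-1$ are units modulo $n$. Put $d=\gcd(n,k+1)=\gcd(n,k^2-1)$. We have $\ext2A=\ext3A=0$, so $h$ is an isomorphism and $\delta$ is injective. Since $t$ acts on $H_3(\Z/n)\cong\Z/n$ by $k^2$,
\[
\mathcal O(G,m)=H_3(\Gamma)=H_3(\Z/n)_t\cong\Z/d .
\]
Write $A=\Lambda/I$ with $I=(n,t-k)$, and let $\bar I=(n,1-kt)$ be the conjugate ideal. As in Lemma~\ref{lem:S}, the group $\mathcal T(A)$ embeds in $\Lambda/\bar II$, and $\mathfrak s$ becomes $(t-1)\,b^TVb$. The element $t-1$ is a unit modulo $I$ and modulo $\bar I$, hence modulo their product. Now
\[
\bar II=\big(n^2,\ n(t-k),\ n(1-kt),\ (t-k)(1-kt)\big).
\]
This ideal contains $n^2$ and $n(1-k^2)$, so it contains $nd$. It also lies in the kernel of the map $\Lambda\to\Z/nd$ given by $t\mapsto k$. Therefore $\bar II\cap\Z=nd\,\Z$, and we conclude:
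\begin{equation}\label{eq:order}
\text{the order of $\omega(K,\rho)$ equals the order of $b^TVb$ in $\Z/nd$.}
\end{equation}
Both assertions follow from Theorem~\ref{thm:omega}.
\end{proof}

\begin{example}
Let $G=\F_q\rtimes\F_q^\times$, where $q=p^l>2$. Then $t$ acts on $A=\F_q$ by a primitive element $\zeta$, and its eigenvalues are $\zeta^{p^i}$ for $0\leq i<l$. Two of them have product $1$ only if $q=4$, and three of them do so only if $q=8$. One of them has square $1$ only if $q=3$. So for $q\notin\{3,4,8\}$, Theorem~\ref{thm:B}(2) applies and $\mathcal T(A)=0$. For these $q$, every surjection from a knot group onto $G$ extends.

For $q=8$ we still have $\mathcal T(A)=0$, so \eqref{S} always holds. But $\mathcal O(G,m)\cong(\ext3A)_t\cong\Z/2$ by Lemma~\ref{lem:triple}, and both values occur.
\end{example}

\subsection{Irregular dihedral covers}

Let $n\geq3$ be odd. Regard $D_n$ as the subgroup of $\Sym_n$ that acts on $\Z/n$ by $x\mapsto\pm x+a$, and take $m$ to be $x\mapsto-x$. Let $G$ be the normal closure of $m$ in $\Sym_n$. Thus $G=\Sym_n$ if $n\equiv3\pmod 4$, and $G=\Alt_n$ if $n\equiv1\pmod4$. In both cases $m$ normally generates $G$, and $\tG=\Alt_n\rtimes\Z$. Let
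\[
\iota\colon H_3(\Z/n)\to H_3(G)
\]
be induced by the inclusion of the translations.

\begin{lemma}\label{lem:iota}
The image of $\iota$ has order $e$, where $e$ is as in Theorem~\ref{thm:C}.
\end{lemma}

\begin{proof}
Multiplication by $4$ is the square of a permutation of $\Z/n$, so it lies in $G$. It normalizes the translations and acts on $H_3(\Z/n)$ by $16$. Inner automorphisms act trivially on $H_3(G)$, so $15\iota=0$. The image is cyclic, and it remains to decide whether $3$ and $5$ divide its order. Note that $\iota$ is dual to the restriction map $H^4(G;\Z)\to H^4(\Z/n;\Z)$. The latter group is cyclic of order $n$, generated by $y^2$, where $y$ generates $H^2(\Z/n;\Z)$.

Suppose $3\mid n$. The permutation representation of $G$ restricts to the regular representation of $\Z/n$. Its second Chern class is
\[
\sum_{0\leq i<j<n}ij\;y^2=\frac{n(n-1)(n-2)(3n-1)}{24}\,y^2 .
\]
The $3$-adic valuation of the coefficient is one less than that of $n$. So $3$ divides the order of the image.

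Suppose $n=5$. A three-dimensional irreducible representation of $\Alt_5$ restricts to $1\oplus\chi\oplus\chi^{-1}$ with $\chi\neq1$. Its second Chern class restricts to $-c_1(\chi)^2\neq0$. So $\iota$ is injective.

Finally, suppose $n=5r$ with $r\geq3$. We show that the image has no $5$-torsion. Identify the $n$ points with $\F_5\times\Z/r$, by writing $x=j+ra$ with $0\leq j<r$. Let $U\subseteq(\F_5^\times)^r$ consist of the tuples whose product is a square. The group $Y=\F_5^r\rtimes U$ acts by affine maps on the $r$ blocks $\F_5\times\{j\}$. The group $C=\Z/r$ permutes the blocks cyclically. Then $Y\rtimes C$ lies in $\Alt_n$, and it contains the translations of $\Z/n$.

The ring $H^*(Y;\F_5)$ consists of the $U$-invariants in
\[
H^*(\F_5^r;\F_5)={\textstyle\bigwedge}(x_1,\dots,x_r)\otimes\F_5[y_1,\dots,y_r],\qquad \deg x_i=1,\quad\deg y_i=2 .
\]
For a monomial, let $w_i$ be the number of its factors equal to $x_i$ or $y_i$. The monomial is invariant only if all $w_i\equiv0$ or all $w_i\equiv2\pmod4$. A nonconstant invariant monomial therefore has degree at least $7$ in the first case, and at least $3r\geq9$ in the second. So $Y$ has no $5$-primary homology in degrees $1$, $2$ and $3$. Hence $H_3(C)\to H_3(Y\rtimes C)$ is an isomorphism on $5$-primary parts.

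It now suffices to show that $H_3(C)\to H_3(\Alt_n)$ is killed by $3$. The permutation $(a,j)\mapsto(a,2j)$ normalizes $C$ and acts on $H_3(C)$ by $4$. A transposition of the first coordinate is an odd permutation of the $n$ points, and it centralizes $C$. Multiplying by it if necessary, we obtain an even permutation that acts on $H_3(C)$ by $4$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A cover of $B^4$ that is branched along $F$ and bounded by $M\to S^3$ is the same as an extension of $\rho$ to a homomorphism $\pi_1(E_F)\to\Sym_n$. When $F$ is connected, such an extension takes values in $G$. By Theorem~\ref{thm:omega}, one exists if and only if the obstruction $\omega_G\in\pi_3(X_{\tG})$ of $\rho$, regarded as a map to $G$, vanishes.

Let $x\in\mathcal O(D_n,m)=H_3(\Z/n)$ be the obstruction of $\rho$ as a map to $D_n$. By naturality, $\omega_G$ is the image of $x$, so its order divides $n$. Also $h(\omega_G)$ is the image of $x$ under
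\[
H_3(\Z/n)\to H_3(\Alt_n)_t\to H_3(\tG)\to H_3(X_{\tG}),
\]
where $t$ is conjugation by $m$. We claim that $\omega_G=0$ if and only if $\iota(x)=0$.

Suppose $\omega_G=0$. By~\eqref{eq:les}, the image of $x$ in $H_3(\tG)$ has the form $w\times m$. Since $m^2=1$ in $G$, the image of $w\times m$ in $H_3(G)$ is killed by $2$. This image is $\iota(x)$, which has odd order. So $\iota(x)=0$.

Suppose $\iota(x)=0$. By the transfer, $H_3(\Alt_n)_t\to H_3(G)$ is injective on elements of odd order. Hence $h(\omega_G)=0$. By~\eqref{eq:pi2} and the Wang sequence, $\pi_2(X_{\tG})$ is a quotient of $H_2(\Alt_n)$. For odd $n$ this Schur multiplier has order at most $2$, except that it has order $6$ when $n=7$~\cite{Sch}. In every case its order is prime to $n$. By Whitehead's theorem, $\ker h$ is killed by an integer prime to $n$. So $\omega_G=0$, and the claim is proved.

By Lemma~\ref{lem:iota}, $\iota(x)=0$ if and only if the order of $x$ divides $n/e$. By~\eqref{eq:order}, with $d=n$, this holds if and only if $ne$ divides $b^TVb$. Since $n$ is odd, that is equivalent to the stated congruence. When $e=1$ we have $\iota=0$, so the congruence always holds.
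\end{proof}

\begin{example}
For the torus knot $T(2,n)$, the matrix $V+V^T$ is, up to sign, the Cartan matrix of type $A_{n-1}$. We may take $b=(1,2,\dots,n-1)^T$, and then $b^T(V+V^T)b=\pm n(n-1)$. So the quotient onto $D_n$ never extends. Nevertheless, the irregular $n$-fold cover bounds a cover of $B^4$ branched along a smooth connected oriented surface exactly when $3\nmid n$ and $n\neq5$. The first such knot is $T(2,7)$.
\end{example}

\end{document}
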